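\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,url}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\title[The Dedekind-Mertens theorem for power series]
{A short proof of the Dedekind-Mertens theorem for power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Dedekind-Mertens theorem of Epstein and Shapiro, with its sharp
exponent, by computing the rank of one matrix in two ways. The argument also
covers modules and the polarized form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this note are commutative with identity. The coefficients of a
polynomial or power series $f$ over a ring $R$ generate an ideal $c(f)$, called
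the \emph{content} of $f$. We write $\mu(I)$ for the least number of generators
of an ideal $I$.

The containment $c(fg)\subseteq c(f)c(g)$ always holds, and Gauss's lemma says
that it is an equality for polynomials over $\Z$. Over other rings, equality may
be reached only after multiplying by a power of $c(f)$:
\begin{equation}\label{eq:DM}
c(f)^k c(g)=c(f)^{k-1}c(fg).
\end{equation}
For polynomials this formula goes back to Dedekind \cite{Ded} and Mertens
\cite{Mer}, and its classical form has $k=1+\deg g$. Heinzer and Huneke
\cite{HH} replaced that exponent by the number of elements needed to generate
$c(g)$ locally.

Gilmer, Grams and Parker \cite{GGP} allowed $f$ to be a power series. Epstein
and Shapiro \cite[Theorem 2.6]{ES} then proved that over a Noetherian ring both
$f$ and $g$ may be power series, and that the Heinzer-Huneke exponent still
works. Their proof is a double induction, on $\mu(c(g))$ and on a substitute for
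the degree of $f$. It rests on four preliminary results, one of which uses
primary decomposition and the fact that primary ideals of $R$ extend to primary
ideals of $R[\![X]\!]$. Their question about non-Noetherian rings was answered
by Byszewski \cite{Bys} and by Park, Kang and Toan \cite{PKT}. The latter
authors obtained \eqref{eq:DM} over arbitrary rings by counting ``special''
generators of $c(g)$, and Giau, Toan and Vo \cite{GTV} extended this to any set
of variables. (We rely on the abstracts of these last three papers for their
contents.)

Here we prove the theorem of Epstein and Shapiro with no induction and no normal
form for $f$ or $g$. A failure of \eqref{eq:DM} produces a diagonal matrix of
rank $k+1$, while $k$ generators for $c(g)$ force the same matrix to have rank
at most $k$. Beyond linear algebra, we need only localization, Nakayama's lemma,
and the fact that a power series ring over a field is a domain. The proof is in
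Section~\ref{sec:results}. Section~\ref{sec:modules} records what else it gives,
and Section~\ref{sec:examples} shows its limits.

The closest earlier argument that we know is the proof of the classical lemma in
the book of Lombardi and Quitt\'e \cite[Chapter III, 2.1]{LQ}. The device of
multiplying copies of $f$ and $g$ in separate variables appears there, combined
with Lagrange interpolation; this requires $g$ to be a polynomial and gives the
exponent $1+\deg g$. Testing a containment of contents with a linear functional
to the residue field is also a known step: Epstein \cite[Lemma 3.1]{Eps} uses it
to treat the case $c(f)=R$. Our contribution is the rank count, which takes the
place of interpolation and makes no reference to degrees.

\section{Results}\label{sec:results}

We begin with notation. Let $\m$ be a maximal ideal of $R$, let $K=R/\m$, and
let $\lambda\colon I\to K$ be an $R$-linear map on an ideal $I$. For
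$Q\in R[\![X_0,\dotsc,X_k]\!]$, we denote its reduction modulo $\m$ by
$\overline{Q}\in K[\![X_0,\dotsc,X_k]\!]$. If $P\in R[\![X_0,\dotsc,X_k]\!]$ has
all its coefficients in $I$, then applying $\lambda$ to each of them gives a
series $\lambda(P)\in K[\![X_0,\dotsc,X_k]\!]$. This operation is additive, and
$\lambda(P)=0$ exactly when $\lambda$ vanishes on $c(P)$.

\begin{lemma}\label{lem:coeff}
In this notation, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c\bigl(p_0(X_0)\cdots p_k(X_k)\bigr)=c(p_0)\cdots c(p_k)$ for all
$p_0,\dotsc,p_k\in R[\![X]\!]$.
\item $\lambda(PQ)=\lambda(P)\,\overline{Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the variables are distinct, so the coefficients of the product are
precisely the products of one coefficient from each $p_i$. In (b), each
coefficient of $PQ$ is a finite sum of terms $xr$, with $x\in I$ a coefficient
of $P$ and $r$ a coefficient of $Q$, and $\lambda(xr)=\lambda(x)\overline{r}$.
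\end{proof}

\begin{thm}[Epstein-Shapiro]\label{thm:main}
Suppose that $R$ is Noetherian and that $g\in R[\![X]\!]$ is nonzero. Put
$k=\max_\m\mu(c(g)_\m)$, where $\m$ runs through the maximal ideals of $R$. Then
every $f\in R[\![X]\!]$ satisfies
\[
c(f)^k c(g)=c(f)^{k-1}c(fg).
\]
\end{thm}

\begin{proof}
Note that $k\geq1$, since $g\neq0$. Equality of ideals can be checked locally,
and the ring map $R[\![X]\!]\to R_\m[\![X]\!]$ sends any series $p$ to one with
content $c(p)_\m$. So we may assume that $(R,\m)$ is local and that
$c(g)=(b_1,\dotsc,b_k)$, the generators not necessarily being minimal.
Expressing each coefficient of $g$ in terms of them, we get
\[
g=b_1h_1+\dotsb+b_kh_k, \qquad h_s\in R[\![X]\!].
\]

Set $I=c(f)^kc(g)$ and $J=c(f)^{k-1}c(fg)\subseteq I$, and suppose that
$J\neq I$. By Nakayama's lemma, $I/(J+\m I)$ is a nonzero vector space over
$K=R/\m$. Hence there is a nonzero $R$-linear map $\lambda\colon I\to K$ with
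$\lambda(J)=0$.

For $0\leq i\leq k$, let $F_i=\prod_{\ell\neq i}f(X_\ell)$, where $\ell$ runs
from $0$ to $k$. If $j\neq i$, then $F_i\,g(X_j)$ is the product of $(fg)(X_j)$
and the $k-1$ series $f(X_\ell)$ with $\ell\neq i,j$. So
Lemma~\ref{lem:coeff}(a) gives
\begin{equation}\label{eq:diag}
c\bigl(F_i\,g(X_j)\bigr)=
\begin{cases}
I & \text{if } i=j,\\
J & \text{if } i\neq j.
\end{cases}
\end{equation}
Consider the $(k+1)\times(k+1)$ matrix $A$ over the domain
$K[\![X_0,\dotsc,X_k]\!]$ with entries
\[
A_{ij}=\lambda\bigl(F_i\,g(X_j)\bigr), \qquad 0\leq i,j\leq k.
\]
By \eqref{eq:diag}, it is diagonal with nonzero diagonal entries, so it has rank
$k+1$ over the fraction field. But each $b_sF_i$ has its coefficients in $I$,
and Lemma~\ref{lem:coeff}(b) gives
\begin{equation}\label{eq:factor}
A_{ij}=\sum_{s=1}^k\lambda(b_sF_i)\,\overline{h_s(X_j)}.
\end{equation}
Thus $A$ is the product of a $(k+1)\times k$ matrix and a $k\times(k+1)$ matrix,
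so its rank is at most $k$. This contradiction shows that $J=I$.
\end{proof}

We recover two more results of \cite{ES}. The first of them was an ingredient of
the original proof, and is now a consequence.

\begin{cor}
Let $R$, $f$, $g$ and $k$ be as in Theorem~\ref{thm:main}. If $c(f)=R$, then
$c(fg)=c(g)$. For arbitrary $f$, the ideal $c(fg)$ is a reduction of $c(f)c(g)$;
more precisely, $(c(f)c(g))^k=c(fg)\,(c(f)c(g))^{k-1}$.
\end{cor}

\begin{proof}
For the first statement put $c(f)=R$ in \eqref{eq:DM}. For the second, multiply
\eqref{eq:DM} by $c(g)^{k-1}$.
\end{proof}

\section{A generalization to modules and several factors}\label{sec:modules}

The proof above used the Noetherian hypothesis only to apply Nakayama's lemma to
$I/J$. It never multiplied two coefficients of $g$ together, and it did not need
the $k$ copies of $f$ to be equal. We can therefore treat at once the module
version in \cite[Section 3]{ES} and the \emph{polarized} formula, which Corso,
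Heinzer and Huneke proved for polynomials \cite[Theorem 2.5]{CHH}. For an
$R$-module $M$ and $g\in M[\![X]\!]$, let $c(g)$ be the submodule spanned by the
coefficients of $g$.

\begin{thm}\label{thm:general}
Let $M$ be a module over any ring $R$, let $k\geq1$, and take $g\in M[\![X]\!]$
and $f_1,\dotsc,f_k\in R[\![X]\!]$. Suppose that for every maximal ideal $\m$,
the module $c(g)_\m$ can be generated by $k$ elements and the ideals $c(f_t)_\m$
are finitely generated. Then
\[
c(f_1)\cdots c(f_k)\,c(g)
=\sum_{t=1}^k\Bigl(\prod_{r\neq t}c(f_r)\Bigr)c(f_tg).
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:coeff} holds, with the same proof, when one of the $p_i$ lies in
$M[\![X]\!]$ and $I$ is a submodule of $M$. As before, we may assume that $R$ is
local and that $g=\sum_{s=1}^k b_sh_s$, with $b_s\in c(g)$ and
$h_s\in R[\![X]\!]$. Call the left side of the formula $I$ and the right side
$J$. Then $J\subseteq I$, and $I$ is finitely generated. So if $J\neq I$, there
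is a nonzero $R$-linear map $\lambda\colon I\to R/\m$ with $\lambda(J)=0$.

Read the subscripts of $X_0,\dotsc,X_k$ modulo $k+1$, and put
\[
F_i=f_1(X_{i+1})\cdots f_k(X_{i+k}).
\]
Then $F_i\,g(X_i)$ has content $I$. For $1\leq t\leq k$, the content of
$F_i\,g(X_{i+t})$ is the $t$-th summand of $J$. Hence the matrix with entries
$\lambda(F_i\,g(X_j))$ is again diagonal of rank $k+1$. It also factors as in
\eqref{eq:factor}, which is impossible.
\end{proof}

Polynomials have finitely generated content, so Theorem~\ref{thm:general}
includes the classical Dedekind-Mertens lemma and the theorem of Heinzer and
Huneke over every ring. Both proofs also apply unchanged when $X$ stands for a
finite list of variables and $X_0,\dotsc,X_k$ are disjoint copies of that list.

\section{Two examples}\label{sec:examples}

The first example, which is standard, shows that the exponent supplied by the
rank count cannot be lowered in general.

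\begin{example}
Let $R=K[u,v]$ with $K$ a field, let $k\geq2$, and take
\[
f=u-vX, \qquad g=\sum_{i=0}^{k-1}u^{k-1-i}v^iX^i.
\]
Here $c(g)=(u,v)^{k-1}$ has $k$ generators, and $fg=u^k-v^kX^k$. The monomial
$u^{k-1}v^{k-1}$ belongs to $c(f)^{k-1}c(g)$ but not to $c(fg)=(u^k,v^k)$. So
\eqref{eq:DM} fails with $k-1$ in place of $k$.
\end{example}

The second is a variant of an example of Fields \cite{Fie}. It shows that the
hypothesis on the $c(f_t)$ in Theorem~\ref{thm:general} cannot be omitted, in
agreement with the negative answer to the question of \cite{ES}.

\begin{example}
Let $E=\Z[1/2]/\Z$, and let $R=\Z\oplus E$, with $E$ an ideal of square zero.
Write $e_n\in E$ for the class of $2^{-n-1}$, and take
\[
f=\sum_{n\geq0}e_nX^n, \qquad g=2-X.
\]
Since $2e_0=0$ and $2e_n=e_{n-1}$ for $n\geq1$, we have $fg=0$. The ideal
$c(g)=R$ is principal, yet $I=c(f)c(g)=E$ differs from $J=c(fg)=0$. The step of
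the proof that fails is the choice of $\lambda$. Indeed, $E$ is a divisible
group and each maximal ideal $\m$ of $R$ contains a prime number, so $\m I=I$
and every $R$-linear map $I\to R/\m$ is zero.
\end{example}

\end{document}
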